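\documentclass[10pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\EAL}{\textsf{EAL}}
\newcommand{\LAL}{\textsf{LAL}}
\newcommand{\lin}{\multimap}
\newcommand{\oc}{{!}}
\newcommand{\List}{\mathit{List}}
\newcommand{\Nat}{\mathit{Nat}}
\newcommand{\Bool}{\mathit{Bool}}
\newcommand{\Tape}{\mathit{Tape}}
\newcommand{\Res}{\mathit{Res}}
\newcommand{\Op}{\mathit{Op}}
\newcommand{\It}{\mathsf{it}}
\newcommand{\nil}{\mathsf{nil}}
\newcommand{\out}{\mathit{out}}
\newcommand{\tr}{\mathit{tr}}
\newcommand{\Col}{\mathit{Col}}
\newcommand{\dbl}{\mathit{dbl}}
\newcommand{\pack}{\mathsf{pack}}
\newcommand{\Let}[2]{\mathsf{let}\ #1=#2\ \mathsf{in}\ }
\newcommand{\Open}[2]{\mathsf{open}\ #1\ \mathsf{as}\ #2\ \mathsf{in}\ }
\newcommand{\word}[1]{\ulcorner #1\urcorner}
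\newcommand{\cut}[1]{\lfloor #1\rfloor}
\newcommand{\cls}{\mathcal{C}}
\newcommand{\FTIME}{\mathrm{FTIME}}
\newcommand{\ma}{\mathsf{a}}
\newcommand{\mb}{\mathsf{b}}

\title{The Exact Expressive Power of Elementary Affine Logic\\ at Every Depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dal Lago and Hofmann showed by realizability that proofs of $\oc^j\List\lin\oc^k\List$ in second-order Elementary Affine Logic compute elementary functions. We determine the class of these functions exactly, for all $j$ and $k$. It consists of the constant functions if $k<j$, of the regular functions if $j=k=0$, and of the polyblind functions if $j=k\geq 1$. If $k>j$, it is the deterministic time class given by a tower of $k-j$ exponentials, topped by a linear function when $j=0$ and by a polynomial otherwise. Earlier exact characterizations of this kind relied on recursive types. It follows that these are unnecessary at every level of the exponential hierarchy, although without them no choice of $j$ and $k$ gives polynomial time.
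\end{abstract}

\section{Introduction}
Light logics control the cost of a computation through the nesting of modalities. Dal Lago and Hofmann~\cite{DH} gave a uniform semantic treatment of several such systems. For second-order Elementary Affine Logic (\EAL), their soundness theorem says that every proof of
\[
\oc^j\List\lin\oc^k\List,\qquad\text{where}\quad
\List\equiv\forall\alpha.\,\oc(\alpha\lin\alpha)\lin\oc(\alpha\lin\alpha)\lin\oc(\alpha\lin\alpha),
\]
represents a function on binary strings that is computable in elementary time. This is optimal when $j$ and $k$ vary, but it does not say what a given type can express. Later work obtained exact classes of functions by adding recursive types to the logic. For \EAL\ itself, the known upper and lower bounds did not meet.

We close this gap. Let $\cls(j,k)$ be the class of functions represented at the type above, and put $\exp_0(n)=n$ and $\exp_{m+1}(n)=2^{\exp_m(n)}$. Our main result (Theorem~\ref{thm:main}) is
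\begin{equation}\label{eq:main}
\cls(j,k)=
\begin{cases}
\text{the constant functions}&\text{if }k<j,\\
\text{the regular functions}&\text{if }j=k=0,\\
\text{the polyblind functions}&\text{if }j=k\geq1,\\
\FTIME(\exp_k(O(n)))&\text{if }0=j<k,\\
\FTIME(\exp_{k-j}(n^{O(1)}))&\text{if }1\leq j<k.
\end{cases}
\end{equation}
Regular functions are those computed by two-way finite transducers. Polyblind functions, also called comparison-free polyregular functions, extend them with polynomial growth.

The two main new steps are soundness for $j=k$ and completeness for $j<k$. For the first, we colour the occurrences of output letters in a program with finitely many colours. The colours suffice to describe, in monadic second-order logic, how the contributions of different subprograms interleave. For the second, we hide the type of a Turing machine tape behind an existential quantifier. The tape can then be doubled repeatedly, at the same depth as the clock of the machine.

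Section~\ref{sec:model} fixes a term calculus and recalls the two classes of transductions. Section~\ref{sec:schemes} reduces proofs to iteration schemes and derives the time bounds. Section~\ref{sec:finite} proves a finiteness property of affine types, which Section~\ref{sec:diag} uses to turn schemes into transducers. Section~\ref{sec:complete} gives the encodings, and Section~\ref{sec:main} assembles the theorem.

\paragraph{Related Work}
Elementary logic and its normalization by levels are due to Girard~\cite{Girard}; see also~\cite{DJ}. With recursive types, Baillot~\cite{Baillot} and Baillot, De Benedetti and Ronchi Della Rocca~\cite{BDR} characterized $k$-EXPTIME by the type $\oc\List\lin\oc^{k+2}\Bool$, and Nguyen~\cite{Nfix} characterized the corresponding functions by $\oc\List\lin\oc^{k+1}\List$. The upper bound in the last line of~\eqref{eq:main} is therefore essentially known. Their lower bounds store the tape in a recursive type, and Baillot asked whether this can be avoided. Nguyen~\cite{Nfix} showed that it cannot for $k=0$, where only regular languages remain. We show that it can for every $k\geq1$.

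The closest work on the case $j=k$ is also Nguyen's~\cite{Nsuper}. He proved that regular functions are representable at $\List\lin\List$, and their closure under substitution at $\oc\List\lin\oc\List$. His upper bounds are linear and polynomial time respectively, together with preservation of regular languages under inverse image. He expected the converse for regular functions and mentioned a tentative, not fully checked proof with Pistone, Seiller and Tortora de Falco; we know of no published version. Both classes have been characterized in a linear calculus \emph{without quantifiers}~\cite{NNP2,Nthesis}. Thus the candidates for $j=k$ come from this line of work. What we prove is that impredicative polymorphism does not lead outside them.

Several of our tools are borrowed. Truncation comes from~\cite{Nfix}, and the evaluation of Church encodings in a finite structure from Hillebrand and Kanellakis~\cite{HK}. Finiteness for second-order affine types was established in~\cite{Ncoh} using coherence spaces. We give a direct proof of the variant we need, by an exchange of names in the manner of Lassen and Levy~\cite{LL}; compare the view of regularity as bounded communication in~\cite{BLSY}. Tracking where output letters come from is the idea of origin semantics~\cite{Borigin,BN}. Nguyen and Pradic~\cite{NP} hide finite types of unbounded size behind an existential quantifier in order to represent inputs.

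\section{A Computational Model}\label{sec:model}
We write proofs as terms. To observe results we add a base type $o$, a constant $\nil:o$, and infinitely many constants $c:o\lin o$, called \emph{letters}, which include $0$ and $1$:
\begin{align*}
A&::=\alpha\mid o\mid A\lin A\mid\forall\alpha.A\mid\oc A,\\
M&::=x\mid\nil\mid c\mid\lambda x^A.M\mid MM\mid\Lambda\alpha.M\mid MA\mid\oc M\mid\Let{\oc x}{M}M.
\end{align*}
Typing is as in System F, with two more rules. If $M:A$, then $\oc M:\oc A$. If $M:\oc A$, and $N:B$ under the assumption $x:A$, then $(\Let{\oc x}{M}N):B$. A subterm $\oc M$ is a \emph{box}, and the \emph{depth} of a node is the number of boxes strictly above it. We only admit terms in which
\begin{itemize}
\item a $\lambda$-bound variable occurs at most once, at the depth of its binder;
\item every occurrence of a $\mathsf{let}$-bound variable is exactly one level deeper than its binder.
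\end{itemize}
\emph{Closed} means without free term or type variables. Types and terms are \emph{affine} if $\oc$ does not occur in them. The size $|M|$ is the number of nodes, ignoring types. We abbreviate
\[
\lambda\oc x.M\equiv\lambda y.\,\Let{\oc x}{y}M,\qquad
F_1\circ\dots\circ F_n\equiv\lambda z.F_1(\cdots(F_nz)),\qquad
\word{c_1\cdots c_n}\equiv c_1(\cdots(c_n\,\nil)).
\]
A closed $M:A\lin B$ has a \emph{lifting} $\lambda\oc x.\oc(Mx):\oc A\lin\oc B$.

Closed terms without $o$ and constants are the usual notation for proofs in the sequent calculus of~\cite{DH}, with $A\otimes B$ defined as $\forall\gamma.(A\lin B\lin\gamma)\lin\gamma$. From proofs to terms, cut becomes substitution, promotion becomes a box preceded by one $\mathsf{let}$ per hypothesis, and contracting $y,z$ into $u$ gives $\Let{\oc x}{u}M[\oc x/y,\oc x/z]$. From terms to proofs, each free occurrence of a variable of type $A$ is read as a separate hypothesis, namely $A$ at depth $0$ and $\oc A$ at depth $1$. A box is then a promotion, and a $\mathsf{let}$ is a cut preceded by contractions or a weakening.

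The \emph{erasure} of a term is the untyped $\lambda$-term obtained by forgetting types and the symbols $\oc$, and reading $\mathsf{let}$ as substitution. We write $M\approx N$ if the erasures are $\beta\eta$-equal. A string $w=w_1\cdots w_n\in\{0,1\}^*$ is encoded by
\[
\overline w\equiv\Lambda\alpha.\lambda\oc f_0.\lambda\oc f_1.\oc(f_{w_1}\circ\dots\circ f_{w_n}):\List.
\]
A proof $T:\oc^j\List\lin\oc^k\List$ \emph{represents} $f$ if $T(\oc^j\overline w)\approx\oc^k\overline{f(w)}$ for all $w$. By lifting, $\cls(j,k)\subseteq\cls(j+1,k+1)$.

Closed terms are evaluated by the rules
\[
(\lambda x.M)N\to M[N/x],\qquad(\Lambda\alpha.M)A\to M[A/\alpha],\qquad\Let{\oc x}{\oc N}M\to M[N/x]
\]
in contexts $E::=[\,]\mid EM\mid EA\mid cE\mid\Let{\oc x}{E}M$. These contexts enter neither boxes nor scopes of binders, so everything that is substituted is closed. A step preserves the type, the two conditions on variables, the $\approx$-class, and the depth of each node that it keeps or copies. \emph{Values} are abstractions, boxes, letters and the terms $\word u$. By induction on typing, a closed term that is not a value can take a step.

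\begin{lemma}[Evaluation]\label{lem:eval}
A closed term of size $s$ reaches a value in at most $s$ steps, through terms of size at most $4^s$. If it is affine, no node is duplicated.
\end{lemma}
\begin{proof}
Each step decreases the number of nodes of depth $0$. Let $n_x$ be the number of occurrences of $x$, and consider $|M|\cdot\prod_x\max(1,n_x)$, where $x$ ranges over the variables bound by a $\mathsf{let}$ of depth $0$. Initially this is at most $s2^s\leq4^s$. The first two rules duplicate nothing and do not increase it. The third multiplies the size by at most $\max(1,n_x)$ and removes that factor from the product. It increases no other factor, because the copied term is closed and lies at positive depth.
\end{proof}

A closed $P:o$ thus evaluates to some $\word u$, and we put $\out(P)=u$. By the Church--Rosser theorem, $\out(P)$ depends only on the $\approx$-class of $P$. A closed term of type $\oc A$ evaluates to a box $\oc N$; the passage from the term to $N$ is called a \emph{round}.

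The \emph{truncation} $\cut A$ of a type replaces its maximal subformulas $\oc B$ by $o$. On terms, put $\cut{\oc M}=\nil$ and $\cut{\Let{\oc x}{M}N}=\cut N$, and let truncation commute with all other constructs.

\begin{lemma}[Truncation]\label{lem:trunc}
If $P:o$ is closed, then $\cut P:o$ is closed and affine, and $\out(\cut P)=\out(P)$.
\end{lemma}
\begin{proof}
Typing is preserved because $\cut{A[B/\alpha]}=\cut A[\cut B/\alpha]$ and because $\mathsf{let}$-bound variables occur only in boxes. Suppose $P\to P'$. If the step uses the third rule, or takes place in the first argument of a $\mathsf{let}$, then $\cut P=\cut{P'}$. Otherwise $\cut P\to\cut{P'}$. Finally, $\cut{\word u}=\word u$.
\end{proof}

\subsection{Regular and Polyblind Functions}
A function on strings is \emph{regular} if it is computed by a copyless streaming transducer. This is a deterministic finite automaton with finitely many string registers. A transition overwrites the registers with concatenations of letters and old registers, using each old register at most once in total. The output is one more such concatenation, chosen by the last state. Regular functions are clearly closed under applying a morphism to the output.

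A property of a string with some distinguished positions is \emph{definable} if it can be expressed in monadic second-order logic, or equivalently recognized by a finite automaton reading the marked string. A function with finite range is definable if its fibres are. We use the following theorem of Engelfriet and Hoogeboom~\cite{EH} and Alur and \v{C}ern\'y~\cite{AC}.
\begin{quote}
A function $f$ is regular if and only if there are a finite set $I$ and monadic second-order formulas which define, on every nonempty $w$, a subset of $I\times\{1,\dots,|w|\}$, a linear order on it and a labelling of it by letters, such that the labels read in order spell $f(w)$.
\end{quote}

Given $\rho:\{0,1\}^*\to J^*$ with $J$ finite, and $g_i:\{0,1\}^*\to\Gamma^*$ for $i\in J$, their \emph{composition by substitution} is
\[
w\mapsto g_{i_1}(w)\cdots g_{i_m}(w),\qquad\text{where }\rho(w)=i_1\cdots i_m.
\]
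The \emph{polyblind} functions form the least class that contains the regular functions and is closed under this operation~\cite{NNP}. An example is $w\mapsto w^{|w|}$.

\section{Iteration Schemes}\label{sec:schemes}
The first $j+1$ rounds of a computation can be performed without knowing the input. To express this, extend the calculus with nodes $\It_A(F_0,F_1):A\lin A$, where $F_0,F_1:A\lin A$. For an extended term $M$ and a string $w$, the \emph{expansion} $M_w$ is defined by
\[
\It_A(F_0,F_1)_w=(F_{w_1})_w\circ\dots\circ(F_{w_n})_w
\]
and commutes with all other constructs.

A \emph{scheme} is a closed extended term whose $\It$-nodes all have depth $0$ and closed arguments $A,F_0,F_1$. Its \emph{height} is the largest number of $\It$-nodes on a branch. If $R$ is a scheme of height $h$, then $R_w$ is a closed term of size $O((|w|+1)^h)$, computable from $w$ in polynomial time. Truncation extends to schemes, does not increase height, and commutes with expansion.

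\begin{lemma}[Generic Input]\label{lem:scheme}
Let $f\in\cls(j,k)$. If $k<j$, then $f$ is constant. If $k\geq j$, there is a scheme $R:\oc^{k-j}o$ such that $R_w\approx\word{f(w)}$ for all $w$. When $j=0$, it can be taken of height at most $1$.
\end{lemma}
\begin{proof}
Let $T$ represent $f$. Put
\[
L\equiv\Lambda\alpha.\lambda\oc f_0.\lambda\oc f_1.\oc\,\It_\alpha(f_0,f_1),\qquad
D\equiv\lambda s.\,\Let{\oc g}{s\,o\,\oc0\,\oc1}\oc(g\,\nil):\List\lin\oc o,
\]
and let $D_k$ be the $k$-fold lifting of $D$. The term $P\equiv D_k(T(\oc^jL))$ has type $\oc^{k+1}o$. Since $L_w=\overline w$, we have $P_w\approx\word{f(w)}$. The only $\It$-node of $P$ has depth $j+1$.

Perform $\min(j,k)+1$ rounds on $P$ and call the result $R$. During each evaluation the $\It$-nodes are inside boxes, so they do not obstruct it. Expansion commutes with substitution, so $R_w\approx P_w$.

If $k<j$, then $R:o$, and all its $\It$-nodes have depth $j-k>0$. Hence $\cut{R_w}$ does not depend on $w$, and $f$ is constant by Lemma~\ref{lem:trunc}.

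Let $k\geq j$. Throughout the rounds, each argument of an $\It$-node is either closed or a variable whose binder has depth one less than the node. This holds in $P$, and it persists because depths are preserved and only closed terms and types are substituted. In $R$ the nodes have depth $0$, so their arguments are closed and $R$ is a scheme.

Finally let $j=0$, so that there is one round. Only closed contents of boxes are duplicated. The $\It$-node therefore remains unique, unless it is discarded, as long as $f_0$ or $f_1$ is still one of its arguments. When $f_c$ is replaced, the redex is $\Let{\oc f_c}{\oc F}N$ with the node in $N$, so $F$ contains no $\It$-node. Once both arguments are closed they never change. Thus $R$ has height at most $1$.
\end{proof}

\begin{corollary}[Soundness for $j<k$]\label{cor:time}
Let $j<k$ and $f\in\cls(j,k)$. Then $f$ is computable in time $\exp_{k-j}(n^{O(1)})$, and in time $\exp_k(O(n))$ if $j=0$.
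\end{corollary}
\begin{proof}
On input $w$, build $R_w$, perform $k-j$ rounds, truncate and evaluate. Type annotations need not be stored. By Lemmas~\ref{lem:eval} and~\ref{lem:trunc}, this yields $f(w)$ in time polynomial in $n+\exp_{k-j}(O(|R_w|))$. The polynomial is absorbed because $k-j\geq1$. The size $|R_w|$ is polynomial in $n$, and linear if $j=0$.
\end{proof}

\section{Finiteness of Affine Types}\label{sec:finite}
In this section and the next, all terms and types are affine. For closed $M,N:A$, write $M\simeq N$ if $\out(KM)=\out(KN)$ for every closed $K:A\lin o$. The word \emph{class} will refer to $\simeq$.

On closed terms of a given type, $\simeq$ contains $\approx$. It is invariant under permutations of the letters. It is also a congruence: if $M\simeq N$ and $C[M]$ is closed, with one hole in $C$, then $C[M]\simeq C[N]$, because $K\,C[M]\approx(\lambda x.K\,C[x])M$.

A \emph{site} of a term is an occurrence of a letter. Fix two letters $\ma$ and $\mb$. A term is \emph{silent} if it has no site, and \emph{marked} if it has exactly one site, labelled $\ma$.

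\begin{proposition}[Finiteness]\label{prop:finite}
For each closed type $A$, the closed terms of type $A$ that are silent or marked fall into finitely many classes.
\end{proposition}
\begin{proof}
We let two players, holding $M:A$ and $K:A\lin o$, print $\out(KM)$ while exchanging an amount of information that depends only on $A$.

\emph{Configurations.} A \emph{spine} is a sequence $S$ of terms and types. It \emph{leads from $B$ to $B'$} if $zS:B'$ for a fresh $z:B$. The players create fresh variables, called \emph{names}, each with an owner. A term name $x$ has a \emph{public type} $A_x$, whose free variables are type names, and it is \emph{live} until it is sent as a message. An atom is \emph{rigid} for a player if it is $o$ or a type name of the opponent.

Player $p$ privately holds a value $\theta_p(\alpha)$ for each of its type names. We regard $\theta_p$ as a substitution that fixes rigid atoms. It also holds a value $v(x):\theta_p(A_x)$ for each of its live term names. One player is \emph{active} and holds a current term $U$. Finally, there is a list of suspended spines $S_1,\dots,S_m$, each held by one player. We maintain two invariants.
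\begin{itemize}
\item[(a)] The private data of $p$ mention only names of the opponent, a term name $y$ being given the type $\theta_p(A_y)$. In these data taken together, a live term name occurs at most once and other term names do not occur. The value of a name mentions only older names.
\item[(b)] There are type names $\beta_1,\dots,\beta_m$ such that, with $\beta_{m+1}=o$, the following holds. The term $U$ has type $\beta_1$, which is rigid for the active player. For $i\leq m$, the owner $p$ of $\beta_i$ holds $S_i$, this spine leads from $\theta_p(\beta_i)$ to $\beta_{i+1}$, and $\beta_{i+1}$ is rigid for $p$.
\end{itemize}
Initially $m=0$, and the holder of $M$ owns a single name $x_0$, with public type $A$ and value $M$. The other player is active, with $U=Kx_0$.

\emph{Turns.} The active player $p$ head-reduces $U$. Each step decreases its size. As its type is atomic, $U$ takes one of the forms $\nil$, $cU'$ or $xS$. In the first two cases $\beta_1=o$, so $m=0$. In the first, $p$ halts. In the second, $p$ prints $c$ and continues with $U'$.

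In the third case $x$ is a live name of the opponent $q$. The type $A_x$ consists of a sequence of prefixes, each of the form $\forall\alpha.$ or $B\lin{}$, followed by an atom $\gamma$. Since $xS$ has atomic type, $S=S'S''$, where $S'$ supplies one argument for each prefix. For each prefix, $p$ creates a name whose value is that argument. For $\forall\alpha.$ this is the variable $\alpha$, renamed to be fresh. For $B\lin{}$ it is a term name with public type $B$. Let $\bar S$ be the spine of these new names. With $\theta_p$ so extended, $S''$ leads from $\theta_p(\gamma)$ to $\beta_1$.

Now $p$ sends the message $x$, and $q$ becomes active. Player $q$ can read $\bar S$ off $A_x$ and form the term $v(x)\bar S$, of type $\theta_q(\gamma)$. There are three cases.
\begin{itemize}
\item If $p$ owns $\gamma$, then $p$ suspends $S''$ at the front of the list, and $U$ becomes $v(x)\bar S:\gamma$.
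\item If $\gamma=o$, then $S''$ is empty and $\beta_1=o$. Again $U$ becomes $v(x)\bar S$.
\item If $q$ owns $\gamma$, then $\theta_p(\gamma)=\gamma$, so $S''$ is empty and $\beta_1=\gamma$. By (b), $q$ holds $S_1$. It removes $S_1$ from the list, and $U$ becomes $v(x)\bar SS_1:\beta_2$.
\end{itemize}
Each case preserves (a) and (b).

\emph{Correctness.} Read a configuration back by replacing names with their values in $US_1\cdots S_m$ until none is left; this terminates by (a). Initially the result is $KM$. A message leaves it unchanged, a head step preserves its $\approx$-class, and printing removes its leading letter. So when a player halts, the printed string is $\out(KM)$.

\emph{Counting.} Let $\|B\|$ be the number of occurrences of atoms in $B$. The sum of $\|A_x\|$ over the live names starts at $\|A\|$ and drops by one with each message. Hence there are at most $\|A\|$ messages and at most $\|A\|$ term names in total. Number the term names in order of creation. All public data are then determined by the sequence of messages, and there are finitely many such sequences.

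What a player does during a turn is determined by its initial term and the previous messages. Define the \emph{table} of $M$ as the following partial function. It is defined on those sequences of messages after which, against some $K$, the holder of $M$ is active. It returns the string printed in that turn, together with the next message or the decision to halt. If $M$ is silent or marked, that string is empty or $\ma$, so there are finitely many tables. If $M$ and $N$ have the same table, then by induction on turns they produce the same messages and printed strings against any $K$. Thus $M\simeq N$.
\end{proof}

\section{Interpreting Schemes as Transducers}\label{sec:diag}
Let $P:o$ be closed. Label its sites with distinct letters and take the output. This gives a sequence of sites, the \emph{trace} $\tr(P)$, which has no repetitions by Lemma~\ref{lem:eval}. To \emph{silence} a site is to replace it by $\lambda z.z$. As $\approx$ is stable under substitution for letters, silencing some sites just deletes them from the trace, and relabelling sites does not change the trace. If $K\simeq K'$ are silent of type $A\lin o$, then $\tr(KM)=\tr(K'M)$ for all closed $M:A$; to see this, label the sites of $M$ distinctly and use the test $\lambda y.yM$.

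For a site $z$ of a closed $M:A$, let $M^z$ be the marked term obtained by labelling $z$ with $\ma$ and silencing the other sites. The \emph{colour} of $z$ in $M$ is the class of $M^z$. The set $\Col(A)$ of classes of closed marked terms of type $A$ is finite by Proposition~\ref{prop:finite}. We identify each colour $d$ with a fixed marked representative, and write $\tilde d$ for that term with $\mb$ in place of $\ma$. We also fix a silent representative in each class of silent terms.

Let $G:A$ be an affine scheme, let $K:A\lin o$ be closed and silent, and let $X\subseteq\Col(A)$. Define $\varphi[G,K,X](w)$ to be the string of labels of those sites in $\tr(KG_w)$ whose colour in $G_w$ belongs to $X$. The parameter $X$ is needed because a subprogram may contribute several separate factors to the output. We shall see that colours single out these factors.

\begin{proposition}\label{prop:trans}
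Let $G:A$ be an affine scheme.
\begin{itemize}
\item[(i)] The class of $G_w$ with all sites silenced, and the set of colours of the sites of $G_w$, are definable functions of $w$.
\item[(ii)] Every $\varphi[G,K,X]$ is polyblind. It is regular if $G$ has height at most $1$.
\end{itemize}
\end{proposition}
\begin{proof}
We use induction on the height. At height $0$, all these functions are constant. Suppose that the height is positive. We may assume that $w$ is nonempty: one input does not affect definability, and it can be handled in a composition by substitution by an extra index with a constant function.

A \emph{piece} of $G$ is an occurrence of a letter with at most one $\It$-node above it, or a subterm rooted at an $\It$-node with exactly one $\It$-node above it. Pieces are affine schemes of smaller height. Their copies in $G_w$ are called \emph{slots}. A piece $H$ in the argument $F_c$ of an outermost $\It$-node gives a slot $(H,i)$ for each position $i$ with $w_i=c$. A piece outside all $\It$-nodes gives one slot, which we call $(H,1)$. The slot $x=(H,i)$ contains the closed term $H_w$, and we write $H^x$ for its piece $H$. Slots are disjoint, and every site of $G_w$ lies in one of them.

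\emph{Step 1: contexts.} For a list $\vec x$ of at most two distinct slots, let $G_w\langle\vec x\rangle$ be the closed silent term obtained from $G_w$ by replacing these slots with variables, abstracting those variables, and silencing all remaining sites. We claim that its class is definable from $w$ and $\vec x$.

By (i) for the pieces, we may distinguish finitely many definable cases according to the classes of the silenced terms $H_w$. In each case, replace these terms by their representatives. Every outermost $\It$-node then has fixed closed silent arguments $F'_0,F'_1:B\lin B$. The classes of closed silent terms of type $B\lin B$ form a monoid under composition, which is finite by Proposition~\ref{prop:finite}. The map sending $u_1\cdots u_l$ to the class of $F'_{u_1}\circ\dots\circ F'_{u_l}$ is a morphism into it.

Removing the positions of $\vec x$ cuts $w$ into at most three factors, and their images under these morphisms are definable. Up to $\simeq$, the term $G_w\langle\vec x\rangle$ is obtained by plugging the composites along these factors into one of finitely many contexts. The context depends only on the pieces of $\vec x$, the relative order of their positions, and the letters of $w$ at those positions. The claim follows by congruence. For empty $\vec x$, it is the first half of (i).

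\emph{Step 2: items.} An \emph{item} is a pair $(x,d)$, where $x$ is a slot and $d$ is the colour in $H^x_w$ of some site. Its \emph{members} are the sites in slot $x$ that have this colour. Being an item is definable, by (i) for the pieces. For a member $z$ of $(x,d)$,
\[
(G_w)^z\approx G_w\langle x\rangle\,(H^x_w)^z\simeq G_w\langle x\rangle\,d.
\]
So all members have the same colour in $G_w$, which we call the \emph{outer colour} of the item. It is definable by Step~1. The colours occurring in $G_w$ are the outer colours of items, and this completes (i).

Fix $K$ and $X$, and let $\tau=\tr(KG_w)$. A member of $(x,d)$ occurs in $\tau$ if and only if
\[
\out(K(G_w\langle x\rangle\,d))=\ma.
\]
We then call the item \emph{visible}. Let $(x,d)$ and $(y,e)$ be visible, with $x\neq y$. Label a member of the first with $\ma$ and a member of the second with $\mb$, and silence all other sites. By congruence, the first member precedes the second in $\tau$ if and only if
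\[
\out(K(G_w\langle x,y\rangle\,d\,\tilde e))=\ma\mb.
\]
This condition does not depend on the chosen members; we denote it by $(x,d)<(y,e)$. By Step~1, visibility and $<$ are definable.

\emph{Step 3: blocks.} A \emph{block} is a maximal nonempty factor of $\tau$ whose sites lie in a single slot. Two sites of $\tau$ in slot $x$ belong to the same block exactly when no site of another slot lies between them. Equivalently, their two items compare in the same way with each visible item of every other slot. It follows that all members of a visible item lie in one block, and that lying in the same block is a definable equivalence on visible items.

Represent each block by its item of least colour, for some fixed order on colours. The order of the blocks in $\tau$ is definable. For blocks in different slots it is given by $<$. For blocks in the same slot, represented by $(x,d)$ and $(x,d')$, the first precedes the second if and only if $(x,d)<(y,e)<(x,d')$ for some visible item $(y,e)$ with $y\neq x$.

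\emph{Step 4: substitution.} Label a block in slot $x$ with the triple $(H^x,K',X')$, where
\begin{itemize}
\item $K'$ is the silent representative of the class of $\lambda u.K(G_w\langle x\rangle\,u)$;
\item $X'$ is the set of those $d$ such that $(x,d)$ is an item of this block with outer colour in $X$.
\end{itemize}
There are finitely many possible labels, and the labelling is definable. Items consist of a piece, a colour and a position. So, by the logical characterization of regular functions, the map $\rho$ sending $w$ to the sequence of labels of its blocks is regular.

Silencing all sites outside slot $x$ shows that the sites of $\tau$ in this slot form, in order, the sequence $\tr(K'H^x_w)$. Among them, those that belong to the given block and have their colour in $G_w$ in $X$ are exactly those whose colour in $H^x_w$ is in $X'$. The block therefore contributes $\varphi[H^x,K',X'](w)$ to $\varphi[G,K,X](w)$.

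Thus $\varphi[G,K,X]$ is the composition by substitution of $\rho$ with the functions $\varphi[H,K',X']$, which are polyblind by induction. If $G$ has height $1$, these functions are constant. Then $\varphi[G,K,X]$ is $\rho$ followed by a morphism, and so it is regular.
\end{proof}

\begin{corollary}[Soundness for $j=k$]\label{cor:diag}
Every function in $\cls(j,j)$ is polyblind, and every function in $\cls(0,0)$ is regular.
\end{corollary}
\begin{proof}
Take $R:o$ from Lemma~\ref{lem:scheme}. By Lemma~\ref{lem:trunc}, the function is $\varphi[\cut R,\lambda z.z,\Col(o)]$. If $j=0$, then $\cut R$ has height at most $1$.
\end{proof}

\section{Representing Machines}\label{sec:complete}
We return to the full calculus, without $o$ and constants. We use tuples and pattern matching for $\otimes$. A finite set $Q$ is represented by the type $\forall\alpha.\alpha\lin\dots\lin\alpha\lin\alpha$ with $|Q|$ arguments, its elements being the projections. This provides case analysis. When several branches need the same $\lambda$-bound variables, we abstract them in each branch and apply the selected branch to them.

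\subsection{Transducers}
The next result is due to Nguyen~\cite{Nsuper}. We include the short proof in our notation.

\begin{proposition}\label{prop:lowdiag}
Regular functions on $\{0,1\}^*$ belong to $\cls(0,0)$, and polyblind ones to $\cls(1,1)$.
\end{proposition}
\begin{proof}
Let $\List_\Gamma$ be the analogue of $\List$ with one argument $\oc(\alpha\lin\alpha)$ for each letter of $\Gamma$. Let $f:\{0,1\}^*\to\Gamma^*$ be regular. The logical characterization is symmetric under reversal, so $f$ is computed by a streaming transducer reading from right to left, say with states $Q$ and $r$ registers. Put $C=Q\otimes(\alpha\lin\alpha)^{\otimes r}$, and represent a register by the composite of the variables $f_c$ that spells its content. Since updates are copyless, the transitions are terms $\delta_0,\delta_1:C\lin C$. The initial configuration and output map are terms $\mathit{init}:C$ and $\mathit{fin}:C\lin\alpha\lin\alpha$. Then $f$ is represented by
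\[
\lambda s.\Lambda\alpha.\lambda\oc\vec f.\,\Let{\oc g}{s\,C\,\oc\delta_0\,\oc\delta_1}\oc(\mathit{fin}(g\,\mathit{init})).
\]
By induction, every polyblind function is computed by a term $U:\List\lin\dots\lin\List\lin\List_\Gamma$ applied to several copies of $\overline w$. Indeed, if $V_0$ computes $\rho$ and $V_1,\dots,V_m$ compute the $g_i$, their composition by substitution is computed by
\[
\lambda\vec s_0\dots\vec s_m.\Lambda\alpha.\lambda\oc\vec f.\;V_0\,\vec s_0\,\alpha\,(V_1\,\vec s_1\,\alpha\,\oc\vec f)\cdots(V_m\,\vec s_m\,\alpha\,\oc\vec f).
\]
Finally, take $\lambda\oc s.\oc(U\,s\cdots s)$.
\end{proof}

\subsection{Tapes}
By Proposition~\ref{prop:finite}, no single closed affine type can store unboundedly many symbols in a way that affine programs can read back. We therefore let the type of the tape depend on the input. Fix a tape alphabet $\Sigma\supseteq\{0,1,\square\}$, and put
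\begin{align*}
\Op(\sigma)&\equiv\Sigma\otimes\sigma\lin\Sigma\otimes\sigma,\\
\Tape&\equiv\forall\gamma.(\forall\sigma.\,\oc\sigma\lin\oc\Op(\sigma)\lin\oc\Op(\sigma)\lin\gamma)\lin\gamma,\\
\pack(A,b,l,r)&\equiv\Lambda\gamma.\lambda h.\,h\,A\,\oc b\,\oc l\,\oc r,\\
\Open{t}{(\sigma,b,l,r)}M&\equiv t\,B\,(\Lambda\sigma.\lambda\oc b.\lambda\oc l.\lambda\oc r.M),
\end{align*}
where $B$ is the type of $M$ and does not contain $\sigma$.

A closed $t:\Tape$ is an \emph{$N$-tape} if $t\approx\pack(A,b,l,r)$ for some closed $A,b,l,r$, and there are closed terms $[u]:A$, for $u\in\Sigma^N$, such that $b\approx[\square^N]$ and
\[
l(a,[u])\approx(a',[u'])\ \text{ if }au=u'a',\qquad
r(a,[u])\approx(a',[u'])\ \text{ if }ua=a'u'.
\]
The pair $(a,[u])$ stands for a circular tape $au$ of $N+1$ cells with the head on $a$. The operations $l$ and $r$ move the head left and right.

Let $\Nat\equiv\forall\alpha.\oc(\alpha\lin\alpha)\lin\oc(\alpha\lin\alpha)$, with Church numerals $\overline N$, and let $\Res\equiv\Nat\otimes\Tape$. An \emph{$N$-resource} is a closed term of type $\Res$ that is $\approx(\overline N,t)$ for some $N$-tape $t$.

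\begin{lemma}[Doubling]\label{lem:dbl}
There are a $1$-resource $e$ and a closed term $\dbl:\Res\lin\Res$ that sends $N$-resources to $2N$-resources.
\end{lemma}
\begin{proof}
With $\mathit{sw}\equiv\lambda(a,x).(x,a)$, the term $t_1\equiv\pack(\Sigma,\square,\mathit{sw},\mathit{sw})$ is a $1$-tape. Put $e\equiv(\overline1,t_1)$. Numerals are doubled by $\lambda m.\Lambda\alpha.\lambda\oc f.\,m\,\alpha\,\oc(f\circ f)$. Tapes are doubled by
\[
\lambda t.\,\Open{t}{(\sigma,b,l,r)}\pack(\sigma\otimes\sigma,(b,b),l',r'),
\]
where
\begin{align*}
l'&\equiv\lambda(a,(x,y)).\,\Let{(a',x')}{l(a,x)}\Let{(a'',y')}{l(a',y)}(a'',(x',y')),\\
r'&\equiv\lambda(a,(x,y)).\,\Let{(a',y')}{r(a,y)}\Let{(a'',x')}{r(a',x)}(a'',(x',y')).
\end{align*}
Each of $b,l,r$ is used twice, one level deeper than its binder, as permitted. For $u,v\in\Sigma^N$, encode $uv$ by $([u],[v])$. The equation for $l'$ follows from $auv=u'a'v=u'v'a''$, and the one for $r'$ from $uva=ua'v'=a''u'v'$.
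\end{proof}

\subsection{Turing Machines}
We use machines with one work tape, which initially holds the input, and a write-only output. A step rewrites the scanned cell, moves the head, and emits at most one letter. A halted machine leaves its configuration unchanged. Such machines simulate multitape machines with polynomial overhead. Put $W\equiv\List\otimes\Res$.

\begin{lemma}[Simulation]\label{lem:sim}
For each machine there is a closed term $\mathit{run}:W\lin\List$ with the following property. If the machine halts on $w$ within $T$ steps with output $y$, and $e'$ is an $N$-resource with $N\geq|w|+2T$, then $\mathit{run}(\overline w,e')\approx\overline y$.
\end{lemma}
\begin{proof}
Let $Q$ be the set of states, $q_0$ the initial state, and $C\equiv Q\otimes(\Sigma\otimes\sigma)\otimes(\alpha\lin\alpha)$. Define
\begin{align*}
\mathit{run}\equiv{}&\lambda(s,(m,t)).\,\Open{t}{(\sigma,b,l,r)}\Lambda\alpha.\lambda\oc f_0.\lambda\oc f_1.\\
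&\quad\Let{\oc g}{s\,(\Sigma\otimes\sigma)\,\oc\mathit{put}_0\,\oc\mathit{put}_1}\Let{\oc h}{m\,C\,\oc\mathit{step}}\\
&\quad\oc\big(\pi_3(h(q_0,\,g(\square,b),\,\lambda z.z))\big),
\end{align*}
where $\pi_3$ is the third projection and $\mathit{put}_c\equiv\lambda p.\,\Let{(a,x)}{l\,p}(c,x)$.

The term $\mathit{step}:C\lin C$ takes $(q,(a,x),v)$, selects a branch by cases on $q$ and $a$, and applies it to $x$ and $v$. If the machine enters $q'$, writes $a'$, moves right and emits $c$, the branch is
\[
\lambda x.\lambda v.(q',\,r(a',x),\,v\circ f_c).
\]
A left move uses $l$ instead of $r$, a step without output keeps $v$, and a halted state rebuilds the same configuration. All occurrences of $b,l,r,f_0,f_1$ are at depth $1$, so $\mathit{run}$ is admissible.

On $(\overline w,e')$, the term $g(\square,b)$ writes $w$ from right to left on a blank tape and leaves the head at its start. The input and the cells visited by the machine fit in an interval of at most $|w|+2T+1\leq N+1$ cells. Hence the circular tape behaves as an infinite one. After $N\geq T$ steps, the third component is $f_{y_1}\circ\dots\circ f_{y_{|y|}}$ up to $\approx$.
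\end{proof}

\begin{proposition}[Completeness for $j<k$]\label{prop:lowtime}
For $k\geq1$,
\[
\FTIME(\exp_k(O(n)))\subseteq\cls(0,k)\qquad\text{and}\qquad\FTIME(\exp_k(n^{O(1)}))\subseteq\cls(1,k+1).
\]
\end{proposition}
\begin{proof}
Fix a machine with one of these time bounds, and an integer $d\geq1$. Write $\dbl^d$ for the $d$-fold composite of $\dbl$, and define
\begin{align*}
\mathit{cons}_c&\equiv\lambda s.\Lambda\alpha.\lambda\oc f_0.\lambda\oc f_1.\,\Let{\oc g}{s\,\alpha\,\oc f_0\,\oc f_1}\oc(f_c\circ g),\\
\mathit{next}_c&\equiv\lambda(s,x).(\mathit{cons}_c\,s,\ \dbl^d\,x),\\
\mathit{start}&\equiv\lambda s.\,\Let{\oc g}{s\,W\,\oc\mathit{next}_0\,\oc\mathit{next}_1}\oc(g(\overline\varepsilon,\dbl^d\,e)),\\
\mathit{up}&\equiv\lambda(s,(m,t)).\,\Let{\oc g}{s\,\List\,\oc\mathit{cons}_0\,\oc\mathit{cons}_1}\Let{\oc h}{m\,\Res\,\oc\dbl}\oc(g\,\overline\varepsilon,\ h\,e).
\end{align*}
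Let $n=|w|$. By Lemma~\ref{lem:dbl}, the term $\mathit{start}:\List\lin\oc W$ pairs $\overline w$ with a $2^{d(n+1)}$-resource. The term $\mathit{up}:W\lin\oc W$ sends $(\overline w,(\overline N,t))$, whatever $t$ is, to $\overline w$ paired with a $2^N$-resource.

Compose $\mathit{start}$ with $k-1$ suitably lifted copies of $\mathit{up}$. This gives a term of type $\List\lin\oc^kW$ that produces an $\exp_k(d(n+1))$-resource. For large $d$, this resource satisfies the hypothesis of Lemma~\ref{lem:sim} for all $w$, if the machine has the first time bound. Composing with the $k$-fold lifting of $\mathit{run}$ proves the first inclusion.

For the second, the term
\[
\mathit{len}\equiv\lambda s.\Lambda\alpha.\lambda\oc f.\,\Let{\oc g}{s\,\alpha\,\oc f\,\oc f}\oc(f\circ f\circ g)
\]
sends $\overline w$ to $\overline{n+2}$. Numerals $m_1,m_2$ are multiplied by $\Lambda\alpha.(m_1\,\alpha)\circ(m_2\,\alpha)$. Let $p_d(s)$ be the product of $d$ copies of $\mathit{len}\,s$, and start from
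\[
\lambda\oc s.\oc(s,(p_d(s),t_1)):\oc\List\lin\oc W.
\]
After $k$ lifted copies of $\mathit{up}$, we have a term of type $\oc\List\lin\oc^{k+1}W$ that produces an $\exp_k((n+2)^d)$-resource. Choose $d$ large and compose with the $(k+1)$-fold lifting of $\mathit{run}$.
\end{proof}

\section{The Classification}\label{sec:main}

\begin{theorem}\label{thm:main}
The functions $\{0,1\}^*\to\{0,1\}^*$ represented by \EAL\ proofs of $\oc^j\List\lin\oc^k\List$ are exactly:
\begin{itemize}
\item[(i)] the constant functions, if $k<j$;
\item[(ii)] the regular functions, if $j=k=0$;
\item[(iii)] the polyblind functions, if $j=k\geq1$;
\item[(iv)] those computable in time $\exp_k(O(n))$, if $0=j<k$;
\item[(v)] those computable in time $\exp_{k-j}(n^{O(1)})$, if $1\leq j<k$.
\end{itemize}
\end{theorem}
\begin{proof}
The upper bounds are Lemma~\ref{lem:scheme} and Corollaries~\ref{cor:time} and~\ref{cor:diag}. Constant functions are represented by the terms $\lambda s.\oc^k\overline y$. The other lower bounds follow from Propositions~\ref{prop:lowdiag} and~\ref{prop:lowtime}, together with $\cls(j,k)\subseteq\cls(j+1,k+1)$.
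\end{proof}

Let $\Bool$ be the type representing $\{0,1\}$, with elements $\mathit{ff}$ and $\mathit{tt}$. The next corollary settles Baillot's question at the levels not covered by~\cite{Nfix}.

\begin{corollary}[Predicates]
For $k\geq1$, \EAL\ proofs of $\oc\List\lin\oc^{k+2}\Bool$, without recursive types, decide exactly the languages in $k$-$\mathrm{EXPTIME}$.
\end{corollary}
\begin{proof}
The terms
\begin{align*}
&\lambda s.\,\Let{\oc g}{s\,\Bool\,\oc(\lambda x.\mathit{ff})\,\oc(\lambda x.\mathit{tt})}\oc(g\,\mathit{ff}):\List\lin\oc\Bool,\\
&\lambda\oc b.\Lambda\alpha.\lambda\oc f_0.\lambda\oc f_1.\oc(b\,(\alpha\lin\alpha)\,f_0\,f_1):\oc\Bool\lin\List
\end{align*}
convert between one-letter strings and booleans. Lifting them $k+1$ times shows that the languages in question are those whose characteristic functions lie in $\cls(1,k+1)$.
\end{proof}

Inverse images of regular languages under polyblind functions are regular~\cite{NNP}. So the languages whose characteristic functions lie in $\cls(j,k)$ are either all regular or include $\mathrm{DTIME}(2^{O(n)})$. By the time hierarchy theorem, no $\cls(j,k)$ is the class of polynomial time functions.

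The theorem also sharpens, for $k\leq j$, the polynomial time bound proved in~\cite{DH} for Light Affine Logic (\LAL). The type $\List_{\LAL}$ is $\List$ with its last $\oc$ replaced by $\S$.

\begin{corollary}[Soundness for \LAL]
An \LAL\ proof of $\{\oc,\S\}^j\List_{\LAL}\lin\{\oc,\S\}^k\List_{\LAL}$ represents a constant function if $k<j$, a polyblind function if $j=k$, and a regular function if $j=k=0$.
\end{corollary}
\begin{proof}
Replacing $\S$ by $\oc$ turns each rule of \LAL\ into a rule of \EAL, turns $\List_{\LAL}$ into $\List$, and does not change erasures.
\end{proof}

\section{Conclusion}
We have replaced the elementary upper bound for \EAL\ by an exact description at each type $\oc^j\List\lin\oc^k\List$. When input and output have the same depth, polymorphic programs are finite-state transducers. One extra modality on the output lets a program build types whose size depends on the input, and this already yields a full exponential time class.

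We have not addressed the systems \textsf{SAL} and \textsf{LFPL}, which are also treated in~\cite{DH}, and for \LAL\ we have only upper bounds. Our encodings place several $\mathsf{let}$-bound variables in one $\oc$-box, which \LAL\ forbids, so an exact classification for that logic would need different ones.

\end{document}
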